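\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cube}{\{-1,1\}}

\title{The union problem and Rademacher type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a metric space has Enflo type $p$ whenever it is a finite union of subsets that embed bi-Lipschitzly into Banach spaces of Rademacher type $p$. For arbitrary metric spaces we show that the supremal Enflo type exponent of a finite union is the minimum of the exponents of its pieces, and that Markov type $p$ is preserved by finite unions.
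\end{abstract}

\maketitle

\section{Introduction}

One of the oldest invariants in the metric theory of Banach spaces goes back to Enflo \cite{Enf}. Let $x$ be uniformly distributed on $\cube^n$, and let $x^{\oplus j}$ denote $x$ with the sign of its $j$th coordinate reversed.

\begin{defn}
A metric space $(M,d)$ has \emph{Enflo type} $p\in[1,2]$ with constant $T$ if
\begin{equation}\label{enflo}
\E\, d(f(x),f(-x))^p\le T^p\sum_{j=1}^n\E\, d(f(x),f(x^{\oplus j}))^p
\end{equation}
for all $n\ge1$ and all $f:\cube^n\to M$.
\end{defn}

The best known use of \eqref{enflo} is that the Hamming cube cannot be embedded into such a space with distortion less than $n^{1-1/p}/T$. If $M$ is a Banach space $X$ and $f$ is linear, then \eqref{enflo} becomes the definition of \emph{Rademacher type} $p$ with constant $T$:
\begin{equation}\label{rad}
\E\Big\|\sum_{j=1}^n\varepsilon_jy_j\Big\|^p\le T^p\sum_{j=1}^n\|y_j\|^p\qquad\text{for all }y_1,\dots,y_n\in X,
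\end{equation}
where the $\varepsilon_j$ are independent uniform signs. Ivanisvili, van Handel and Volberg \cite{IVV} proved that \eqref{rad} implies \eqref{enflo}, with a universal multiple of the constant. Areshidze \cite{Are} recently gave a second proof.

A \emph{union problem} asks whether a metric space $M=A\cup B$ inherits a property shared by its subspaces $A$ and $B$. Nothing is assumed about the distances between $A$ and $B$. The answer is positive for coarse embeddability into Hilbert space \cite{DG}. It is also positive for bi-Lipschitz embeddability into Hilbert space, by a theorem of K.~Makarychev and Y.~Makarychev \cite{MM}; see \cite{CMMV} for unions of many pieces. The proof in \cite{MM} rests on Kirszbraun's extension theorem, and so it says nothing about other spaces of type $p$.

Karamanlis and Kravaris \cite{KK} took up the union problem for metric type. They worked with the variant of \eqref{enflo} due to Bourgain, Milman and Wolfson \cite{BMW}, in which $M$ has \emph{BMW type} $p$ if, for some $T$,
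\begin{equation}\label{bmw}
\E\, d(f(x),f(-x))^2\le T^2n^{\frac2p-1}\sum_{j=1}^n\E\, d(f(x),f(x^{\oplus j}))^2
\end{equation}
for all $n$ and $f$. Using the Hales--Jewett theorem, they showed that if $A$ and $B$ have BMW type greater than $1$, then $A\cup B$ has \emph{some} BMW type greater than $1$. They left open the analogue for Enflo type. That qualitative statement can now be deduced from a recent comparison of the two notions \cite{MP}, which we recall below. These results do not determine which type the union has.

Our main result is that nothing is lost in the exponent when the pieces come from Banach spaces.

\begin{theorem}\label{th1}
Let $1<p\le2$ and $D,T\ge1$, and let $M=A_1\cup\dots\cup A_m$ be a metric space. Suppose that each $A_i$ embeds with distortion at most $D$ into a Banach space that has Rademacher type $p$ with constant $T$. Then $M$ has Enflo type $p$, with a constant depending only on $p,m,D$ and $T$.
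\end{theorem}

The case $m=1$ is the theorem of \cite{IVV}. For $m\ge2$ the natural attempt is to replace $f$ by its nearest point projection to one of the pieces. This can make every edge of the cube long, so \eqref{enflo} gives no information about the projected function. We show that the \emph{linear part} of the projected function is nevertheless controlled by the edges of $f$ (Proposition~\ref{first}). The heat semigroup then reduces the theorem to this bound.

\vskip0.3cm

For pieces without linear structure we can still determine the critical exponent. Let $p(M)$ be the supremum of those $p\in[1,2]$ for which $M$ has BMW type $p$. It is shown in \cite[Theorems 2.2 and 2.3]{MP} that, for $1<q<p\le2$, Enflo type $p$ implies BMW type $p$, and BMW type $p$ implies Enflo type $q$. Hence $p(M)$ is also the supremal Enflo type exponent of $M$ in $[1,2]$.

\begin{theorem}\label{th2}
For every metric space $M=A_1\cup\dots\cup A_m$ we have
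\[
p(M)=\min_{1\le i\le m}p(A_i).
\]
In particular, if every $A_i$ has Enflo type $p$, then $M$ has Enflo type $q$ for all $1<q<p$.
\end{theorem}

We do not know whether one can take $q=p$ here for arbitrary metric pieces.

Our third theorem shows that there is no such difficulty for Ball's notion of type \cite{Ball}. A metric space $M$ has \emph{Markov type} $p\ge1$ with constant $\mu$ if
\[
\E\, d(f(Z_t),f(Z_0))^p\le\mu^p\,t\;\E\, d(f(Z_1),f(Z_0))^p
\]
for every stationary reversible Markov chain $(Z_t)$ on a finite set $\Omega$, every $f:\Omega\to M$ and every integer $t\ge1$.

\begin{theorem}\label{th3}
Let $M=A_1\cup\dots\cup A_m$, and suppose that $A_i$ has Markov type $p$ with constant $\mu_i$. Then $M$ has Markov type $p$ with constant $6\prod_{i=1}^m(2\mu_i+2)$.
\end{theorem}

Examples of spaces of Markov type $2$ are $L_q$ for $2\le q<\infty$, trees \cite{NPSS}, and Alexandrov spaces of nonnegative curvature \cite{Ohta}. Let $M$ be any finite union of subsets of these. By Theorem~\ref{th3} and Ball's extension theorem \cite{Ball}, every Lipschitz map from a subset of $M$ into Hilbert space has a Lipschitz extension to $M$.

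Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}. Section~\ref{s4} discusses the constants and the remaining endpoint case.

\section{Background}

Fix $1<p\le 2$ and put $p'=p/(p-1)$. We write $[n]=\{1,\dots,n\}$, and $x'$ always denotes an independent copy of $x$. For $f:\cube^n\to M$ set
\[
\ell_j(x)=d(f(x),f(x^{\oplus j})),\qquad \cE(f)=\sum_{j=1}^n\E\,\ell_j^p .
\]
For $U\subset[n]$ and $z\in\cube^{[n]\setminus U}$, let $f_z$ be the function on $\cube^U$ obtained by fixing the other coordinates to be $z$. Then $\E_z\cE(f_z)=\sum_{j\in U}\E\,\ell_j^p$.

It is convenient to replace \eqref{enflo} by the Poincar\'e inequality
\begin{equation}\label{poinc}
\E\, d(f(x),f(x'))^p\le T^p\,\cE(f).
\end{equation}
The two are equivalent. To obtain \eqref{poinc}, view $x'$ as $x$ with a uniformly random set of coordinates reversed, and apply \eqref{enflo} to the corresponding restrictions. Conversely, the triangle inequality through $f(x')$ turns \eqref{poinc} into \eqref{enflo} with constant $2T$.

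For a real valued $u$ write $\Delta_ju(x)=u(x)-u(x^{\oplus j})$. If $1\le s\le2$, the line with the metric $|a-b|^{s/2}$ embeds isometrically into Hilbert space \cite{Sch}. The Hilbert space Poincar\'e inequality therefore gives
\begin{equation}\label{scalar}
\E|u(x)-u(x')|^s\le\sum_j\E|\Delta_ju|^s,
\qquad\text{and hence}\qquad
\Prob(u=0)\;\E|u|^s\le\sum_j\E|\Delta_ju|^s .
\end{equation}

Now let $X$ be a Banach space satisfying \eqref{rad}. For a finite family $a=(a_j)$ in $X$ put
\[
[a]=\Big(\E\Big\|\sum_j\varepsilon_ja_j\Big\|^p\Big)^{1/p}.
\]
This is a norm on such families. If $U_1,\dots,U_L$ partition the index set, then multiplying each block by one further random sign and using \eqref{rad} gives
\begin{equation}\label{block}
[a]^p\le T^p\sum_{l=1}^L[a|_{U_l}]^p .
\end{equation}
We also use Pisier's $K$-convexity theorem \cite{Pis}: if $X$ has type $p>1$, then the projection onto the linear part is bounded on $L_2(\cube^n;X)$, uniformly in $n$. In particular,
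\begin{equation}\label{kconv}
\big[(\E\, x_jG(x))_{j}\big]\le \mathsf K\,\max_x\|G(x)\|\qquad\text{for all }G:\cube^n\to X .
\end{equation}
The constant $\mathsf K$ may be taken to depend only on $p$ and $T$. Otherwise an $\ell_p$-sum of counterexamples would contradict Pisier's theorem.

Finally, let $g=\sum_B\widehat g(B)x^B$ be the Walsh expansion of $g:\cube^n\to X$. Put $D_jg(x)=\frac12(g(x)-g(x^{\oplus j}))$, and let
\[
P_tg=\sum_Be^{-t|B|}\widehat g(B)x^B
\]
be the heat semigroup. Let $S\subset[n]$ contain each index independently with probability $e^{-t}$. Then $P_tg(x)=\E\, g(y)$, where $y$ is obtained from $x$ by resampling the coordinates outside $S$. Let
\[
R_Sg=\sum_{B:\ |B\setminus S|=1}\widehat g(B)x^B
\]
be the linear part of $g$ in those coordinates. Since $\Prob(|B\setminus S|=1)=|B|(1-e^{-t})e^{-t(|B|-1)}$, we have
\begin{equation}\label{heat}
-\frac{d}{dt}P_tg=\frac1{e^t-1}\,\E_SR_Sg .
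\end{equation}
Integrating the derivative of the heat flow is the method of \cite{IVV}. Our use of random restrictions for this purpose is in the spirit of \cite{Are}.

\section{Proof of Theorem~\ref{th1}}\label{s1}

We argue by induction on $m$. The case $m=1$ is \cite{IVV}, so let $m\ge2$ and assume the theorem for $m-1$ pieces and all values of $D$. In this section $C$ denotes constants that depend only on $p,m,D,T$ and may change from line to line. We may assume that $M$ is finite. We normalize the embeddings $\iota_i:A_i\to X_i$ so that
\[
d(a,b)\le\|\iota_i(a)-\iota_i(b)\|\le D\,d(a,b).
\]

Fix a nonempty piece $A$, with its embedding $\iota:A\to X$, and a nearest point map $\pi:M\to A$. To each $f:\cube^n\to M$ we associate
\[
\psi(x)=d(f(x),A),\qquad g(x)=\iota(\pi(f(x))).
\]
Note that $|\Delta_j\psi|\le\ell_j$. By the triangle inequality,
\begin{equation}\label{near}
\|g(x)-g(y)\|\le D\big(d(f(x),f(y))+\psi(x)+\psi(y)\big),\qquad \|D_jg(x)\|\le D\big(\ell_j(x)+\psi(x)\big).
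\end{equation}
The term $\psi$ in the second bound cannot be summed over $j$. The main step is to show that it has to be paid only once.

\begin{prop}\label{first}
For all $n$ and all $f:\cube^n\to M$,
\[
\big[(\E\, x_jg(x))_j\big]\le C\big(\cE(f)^{1/p}+\E\psi\big).
\]
\end{prop}

We first deduce the theorem. Fix $n$, and let $\Theta$ be the least constant for which \eqref{poinc} holds for all maps into $M$ from cubes of dimension at most $n$. The triangle inequality gives $\Theta\le n$.

Let $f$ be such a map, and choose the piece $A$ so that $\Prob(f(x)\in A)\ge1/m$. Then $\|\psi\|_p^p\le m\,\cE(f)$ by \eqref{scalar}. Applying Proposition~\ref{first} to the restrictions that fix the coordinates in $S$, we obtain
\[
\|R_Sg\|_p\le C\big(\cE(f)^{1/p}+\|\psi\|_p\big)\le C\,\cE(f)^{1/p}\qquad\text{for every }S\subset[n].
\]
Define $t$ by $1-e^{-t}=(4D)^{-p}$. Integrating \eqref{heat} over $[t,\infty)$ gives
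\[
\|P_tg-\E g\|_p\le C\,\cE(f)^{1/p}\log\frac1{1-e^{-t}}\le C\,\cE(f)^{1/p}.
\]
Let $y$ be the resampled point in the description of $P_t$. The definition of $\Theta$, applied to restrictions, gives $\E\, d(f(x),f(y))^p\le\Theta^p(1-e^{-t})\cE(f)$. By Jensen's inequality and \eqref{near},
\[
\|g-P_tg\|_p\le 2D\|\psi\|_p+\tfrac14\Theta\,\cE(f)^{1/p}.
\]
Since $d(f(x),f(x'))\le\psi(x)+\psi(x')+\|g(x)-g(x')\|$, we conclude that
\[
\big(\E\, d(f(x),f(x'))^p\big)^{1/p}\le2\|\psi\|_p+2\|g-\E g\|_p\le\big(C+\tfrac12\Theta\big)\cE(f)^{1/p}.
\]
Thus $\Theta\le 2C$ for every $n$, which is the theorem.

\vskip0.3cm

It remains to prove Proposition~\ref{first}. We will cut the cube into layers according to the size of $\psi$. By a \emph{weight} for $f$ we mean a function $v:\cube^n\to[0,\infty)$ that vanishes wherever $f(x)\in A$. Its mass and energy are
\[
Q(v)=\E\, v^p,\qquad e_j(v)=\E\big(|\Delta_jv|^p+v^p\ell_j^p\big),\qquad F(v)=\sum_je_j(v).
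\]
For restrictions to a set $U$ of coordinates we have
\begin{equation}\label{restr}
\E_zQ(v_z)=Q(v),\qquad \E_zF(v_z)=\sum_{j\in U}e_j(v).
\end{equation}
The induction hypothesis is used only in the next lemma.

\begin{lem}\label{cone}
Let $c\in M$, and let $v$ be a weight that vanishes wherever $d(f(x),c)\ge4$. Then
\[
\E\Big(|v(x)-v(x')|^p+\min\{v(x),v(x')\}^p\,d(f(x),f(x'))^p\Big)\le C\,F(v).
\]
\end{lem}

\begin{proof}
If $y,y'$ are vectors of norm at most $R$ and $s,s'\ge0$, then
\begin{equation}\label{elem}
\Big|\,\|sy-s'y'\|-\min\{s,s'\}\|y-y'\|\,\Big|\le R|s-s'| .
\end{equation}
Let $N=\{b\in M\setminus A:\ d(b,c)<4\}$. We may assume that $N$ is nonempty. Let $\kappa:M\to\ell_\infty$ be an isometric embedding with $\kappa(c)=0$, and consider the cone
\[
\mathcal C=\{(s\kappa(b),s):\ b\in N,\ s\ge0\}\subset\ell_\infty\oplus_1\mathbb R .
\]
By \eqref{elem}, the distance between the points with parameters $(b,s)$ and $(b',s')$ is within a factor $5$ of
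\begin{equation}\label{conedist}
|s-s'|+\min\{s,s'\}\,d(b,b').
\end{equation}

The set $N$ is covered by the $m-1$ pieces other than $A$. If $A_i$ is one of them and $c_i\in A_i\cap N$, we map the part of $\mathcal C$ lying over $A_i\cap N$ into $X_i\oplus_p\mathbb R$ by
\[
(s\kappa(b),s)\longmapsto\big(s(\iota_i(b)-\iota_i(c_i)),\,s\big).
\]
By \eqref{elem} with $R=8D$, distances in the image are also comparable to \eqref{conedist}, with factors depending only on $D$. The space $X_i\oplus_p\mathbb R$ has type $p$ with constant $T$. So the induction hypothesis applies to $\mathcal C$. The lemma is inequality \eqref{poinc} for the map $x\mapsto(v(x)\kappa(f(x)),v(x))\in\mathcal C$.
\end{proof}

Lemma~\ref{cone} sees only one ball at a time. The next lemma shows that when the energy is small, one ball is enough.

\begin{lem}\label{ball}
There is $\eta=\eta(p,m,D,T)\in(0,1)$ with the following property. If $v$ is a nonzero weight and $F(v)\le\eta\, Q(v)$, then
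\begin{equation}\label{conc}
\Prob\big(d(f(x),c)\le1\big)\ge0.99\qquad\text{for some }c\in M .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. The conditions imposed on $\eta$ will not depend on $n$. For $n=1$ we have $F(v)\ge Q(v)\ell_1^p$, so \eqref{conc} holds already when $F(v)\le Q(v)$.

Let $n\ge2$, and normalize $Q(v)=1$. By \eqref{scalar} we have $\|v-\E v\|_p\le\eta^{1/p}$, and hence $\|v-1\|_p\le2\eta^{1/p}$. Also $|Q(v_z)^{1/p}-1|\le\|v_z-1\|_p$ for every restriction. So for small $\eta$, Markov's inequality gives
\begin{equation}\label{typical}
\Prob(v\ge1/2)\ge0.99,\qquad \Prob_z\big(Q(v_z)\ge0.9\big)\ge0.99,
\end{equation}
where the second bound holds for restrictions to any set of coordinates.

Partition $[n]$ into nonempty sets $U_1,U_2$, each of which either is a singleton or satisfies $\sum_{j\in U_i}e_j(v)\le2\eta/3$. This is possible. If some $e_j(v)\ge\eta/3$, take $U_1=\{j\}$. If $F(v)\le2\eta/3$, any partition will do. In the remaining case, add indices to $U_1$ until its energy first reaches $\eta/3$.

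We claim that, for $i=1,2$, a random restriction of $f$ to $U_i$ satisfies \eqref{conc} with probability at least $1/5$. Suppose first that $U_i$ has energy at most $2\eta/3$. By \eqref{restr} and \eqref{typical}, with probability at least $1-\frac{20}{27}-0.01>\frac15$ we have
\[
F(v_z)\le0.9\,\eta\le\eta\, Q(v_z),
\]
and then the induction hypothesis applies. If $U_i$ is a singleton, then $F(v_z)\le0.9\le Q(v_z)$ with probability at least $0.99-\eta/0.9$, and the case $n=1$ applies.

Write $x=(y,z)$ with $y\in\cube^{U_1}$ and $z\in\cube^{U_2}$. The claim provides sets $G_i\subset\cube^{U_i}$ of probability at least $1/5$, and centers $c_1(y)$ for $y\in G_1$ and $c_2(z)$ for $z\in G_2$, such that
\[
\Prob_z\big(d(f(y,z),c_1(y))>1\big)\le0.01,\qquad \Prob_y\big(d(f(y,z),c_2(z))>1\big)\le0.01 .
\]
For $(y,z)$ uniform in $G_1\times G_2$, each of these two exceptional events has probability at most $0.05$. So $d(c_1(y),c_2(z))\le2$ with probability at least $0.9$. Hence some point $c_0=c_1(y_0)$ lies within distance $2$ of $c_2(z)$ for at least $90\%$ of the $z\in G_2$. It follows that
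\[
\Prob\big(d(f(x),c_0)\le3\big)\ge0.2\cdot0.9\cdot0.99>0.17 .
\]
By \eqref{typical}, the set $G=\{x:\ d(f(x),c_0)\le3,\ v(x)\ge1/2\}$ has probability at least $0.16$.

We now improve both the radius and the probability. Put
\[
u(x)=v(x)\min\{1,(4-d(f(x),c_0))_+\}.
\]
Then $u\le v$ and $|\Delta_ju|\le|\Delta_jv|+v\ell_j$, so $F(u)\le3\eta$. By Lemma~\ref{cone} there is a point $x_0\in G$ with
\[
\E\Big(|u(x)-u(x_0)|^p+\min\{u(x),u(x_0)\}^p\,d(f(x),f(x_0))^p\Big)\le C\eta .
\]
Here $u(x_0)\ge1/2$. If $d(f(x),f(x_0))>1$, then one of the two terms is at least $4^{-p}$: the first if $u(x)\le1/4$, and the second otherwise. This event therefore has probability at most $16C\eta$. For small $\eta$ we obtain \eqref{conc} with $c=f(x_0)$.
\end{proof}

We can now estimate the contribution of one layer. Call a weight \emph{admissible} if it vanishes outside $\{1<\psi<3\}$, and put
\[
a_j(v)=\E\big(v(x)^p\,x_jD_jg(x)\big),\qquad a(v)=(a_j(v))_j .
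\]

\begin{lem}\label{layer}
Every admissible weight satisfies
\begin{equation}\label{layerineq}
[a(v)]\le C\big(Q(v)^{1/p'}F(v)^{1/p}+Q(v)\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{near} and H\"older's inequality,
\begin{equation}\label{single}
\|a_j(v)\|\le D\big(Q(v)^{1/p'}e_j(v)^{1/p}+3Q(v)\big).
\end{equation}
Fix $n$, and let $K$ be the least constant for which \eqref{layerineq} holds for all $f$ and all admissible $v$ on cubes of dimension at most $n$. By \eqref{single}, $K$ is finite. We first prove the linear estimate
\begin{equation}\label{linear}
[a(v)]\le C\big(Q(v)+K\,F(v)\big)
\end{equation}
for all such $f$ and $v$, and then use it to bound $K$.

Both \eqref{layerineq} and \eqref{linear} are homogeneous in $v$. So we assume that $Q(v)=1$, and we write $e_j=e_j(v)$ and $F=F(v)$. If $F>\eta$, then $[a(v)]\le K(F^{1/p}+1)\le2KF/\eta$, which gives \eqref{linear}.

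Suppose that $F\le\eta$, and let $c$ be given by Lemma~\ref{ball}. We split off the points at which $f$ is far from $c$ or $v$ is large. Put
\[
s(x)=\min\big\{1,\ (d(f(x),c)-1)_++(v(x)-4)_+\big\},\qquad u=sv,\qquad w=v^p-u^p .
\]
The weight $u$ is admissible. We have
\[
|\Delta_ju(x)|\le|\Delta_jv(x)|+\min\{v(x),v(x^{\oplus j})\}\,|\Delta_js(x)| .
\]
If the minimum is at least $5$, then $\Delta_js(x)=0$. In every case $|\Delta_js|\le\ell_j+|\Delta_jv|$. Hence $|\Delta_ju|\le6|\Delta_jv|+v\ell_j$, and so $e_j(u)\le Ce_j$. Moreover, $u$ vanishes with probability at least $0.99-\frac14$, so \eqref{scalar} gives $Q(u)\le CF$. By the definition of $K$,
\begin{equation}\label{out}
[a(u)]\le CKF .
\end{equation}

It remains to treat $a_j(v)-a_j(u)=\E(w\,x_jD_jg)$, and we may assume that $w\not\equiv0$. Where $w>0$ we have $v<5$, $\psi<3$ and $d(f(x),c)<2$. Fix one such point $x_0$, and put $h=g-g(x_0)$. By \eqref{near}, $\|h\|\le10D$ wherever $w>0$. Hence $\|wh\|\le250D$ everywhere. The substitution $x\mapsto x^{\oplus j}$ shows that
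\[
\E(w\,x_jD_jg)=\E(x_j\,wh)-b_j,\qquad\text{where}\qquad b_j=\tfrac12\,\E(x_j\,h\,\Delta_jw).
\]
By \eqref{kconv}, the family $(\E(x_j\,wh))_j$ has norm at most $C$.

To bound $b_j$, suppose that $\Delta_jw(x)\ne0$. If $w(x)>0$, then $\|h(x)\|\le10D$. Otherwise $w(x^{\oplus j})>0$, and \eqref{near} gives $\|h(x)\|\le16D+2D\ell_j(x)$. Therefore
\[
\|b_j\|\le8D\,\E|\Delta_jw|+D\,\E(v^p\ell_j).
\]
H\"older's inequality gives $\E(v^p\ell_j)\le e_j^{1/p}$ and
\[
\E|\Delta_jw|\le\E|\Delta_j(v^p)|+\E|\Delta_j(u^p)|\le2p\big(e_j^{1/p}+e_j(u)^{1/p}\big).
\]
So $\|b_j\|\le Ce_j^{1/p}$, and \eqref{rad} gives $[b]\le CF^{1/p}\le C$. Together with \eqref{out}, this proves \eqref{linear}.

We now bound $K$. Let $v$ be admissible with $Q(v)=1$, and let $0<\delta\le1$. Put $H=\{j:\ e_j>\delta\}$. For $j\in H$, inequality \eqref{single} gives $\|a_j(v)\|\le4D\delta^{-1/p}e_j^{1/p}$. Hence
\[
[a(v)|_H]\le4DT\delta^{-1/p}F^{1/p}.
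\]
Group the remaining indices greedily into blocks $U_1,\dots,U_L$ such that every block has energy at most $2\delta$, and all but at most one have energy at least $\delta$. Then $L\le1+F/\delta$. For each block $U$, the family $a(v)|_U$ is the average over $z$ of the families $a(v_z)$ associated with the restrictions $f_z$. By \eqref{linear} and \eqref{restr},
\[
[a(v)|_U]\le\E_z[a(v_z)]\le C(1+2K\delta).
\]
Combining the blocks by \eqref{block}, we get
\[
[a(v)]\le4DT\delta^{-1/p}F^{1/p}+CT(1+2K\delta)(1+F/\delta)^{1/p}
\le C\big(\delta^{-1/p}+K\delta^{1/p'}\big)\big(F^{1/p}+1\big).
\]
Thus $K\le C\delta^{-1/p}+C\delta^{1/p'}K$. Since $p>1$, we can choose $\delta$ so that $C\delta^{1/p'}\le1/2$. This bounds $K$ independently of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
Put $\chi(s)=(1-|s-2|)_+$ and $\beta=\int_0^\infty\chi(s)^p\frac{ds}s$, so that $\frac29\le\beta\le\log3$. For $\lambda>0$ let $v_\lambda=\chi(\psi/\lambda)$. Then $\int_0^\infty v_\lambda^p\frac{d\lambda}\lambda=\beta\,\mathbf 1_{\{\psi>0\}}$, and therefore
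\begin{equation}\label{decomp}
\E\,x_jg=\E\, x_jD_jg=\E\big(\mathbf 1_{\{\psi=0\}}x_jD_jg\big)+\frac1\beta\int_0^\infty a_j(v_\lambda)\frac{d\lambda}\lambda .
\end{equation}
By \eqref{near} and \eqref{rad}, the first terms on the right form a family of norm at most $DT\,\cE(f)^{1/p}$.

The hypotheses of the theorem are invariant under rescaling, and $v_\lambda$ is admissible for the metric $d/\lambda$. Put
\[
\cE_\lambda=\sum_j\E\big(\mathbf 1_{\{\lambda<\psi<3\lambda\}}\,\ell_j^p\big).
\]
We have $|\Delta_jv_\lambda|\le\ell_j/\lambda$, and $\Delta_jv_\lambda$ vanishes unless an endpoint of the edge lies in $\{\lambda<\psi<3\lambda\}$. So in the rescaled metric $F(v_\lambda)\le3\cE_\lambda/\lambda^p$. Applying Lemma~\ref{layer} and scaling back gives
\[
[a(v_\lambda)]\le C\big(Q(v_\lambda)^{1/p'}\cE_\lambda^{1/p}+\lambda\, Q(v_\lambda)\big).
\]
Finally,
\[
\int_0^\infty Q(v_\lambda)\frac{d\lambda}\lambda\le\log3,\qquad
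\int_0^\infty\cE_\lambda\frac{d\lambda}\lambda\le(\log3)\,\cE(f),\qquad
\int_0^\infty Q(v_\lambda)\,d\lambda\le\E\psi .
\]
The proposition follows from \eqref{decomp} and H\"older's inequality in $\lambda$. This completes the proof of Theorem~\ref{th1}.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{s2}

For $1\le s\le2$, let $\tau_s(n)$ be the least constant such that
\begin{equation}\label{tau}
\E\, d(f(x),f(-x))^s\le\tau_s(n)\sum_{j=1}^n\E\,\ell_j^s\qquad\text{for all }f:\cube^n\to M .
\end{equation}
Adding dummy coordinates shows that $\tau_s$ is nondecreasing. Clearly $\tau_s(1)\le1$.

\begin{lem}\label{rec}
Let $k\ge2$ and $\sigma\ge1$. Suppose that \eqref{tau} holds with constant $\sigma$ for all maps from $\cube^k$ into any single piece $A_i$. Then $\tau_s(k^r)\le9km\,(4\sigma)^r$ for all $r\ge0$.
\end{lem}

\begin{proof}
Let $f:\cube^{kn}\to M$, and put $\cE=\sum_j\E\,\ell_j^s$. Choose a piece $A$ with $\Prob(f(x)\in A)\ge1/m$. Let $g(x)$ be a nearest point to $f(x)$ in the finite set $A\cap f(\cube^{kn})$, and put $\psi(x)=d(f(x),g(x))$. By \eqref{scalar}, $\E\psi^s\le m\cE$.

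Split the coordinates into blocks $B_1,\dots,B_k$ of size $n$, and write $x^{\oplus B}$ for $x$ with the coordinates in $B$ reversed. For each $x$, reversing whole blocks defines a $k$-dimensional cube through $x$. We apply the hypothesis to $g$ on this cube and average over $x$. This gives
\begin{align*}
\E\, d(g(x),g(-x))^s&\le\sigma\sum_{l=1}^k\E\, d(g(x),g(x^{\oplus B_l}))^s\\
&\le\sigma\sum_{l=1}^k\Big(2\,\E\, d(f(x),f(x^{\oplus B_l}))^s+8\,\E\psi^s\Big)
\le\sigma\big(2\tau_s(n)+8km\big)\cE .
\end{align*}
In the last step we applied \eqref{tau} to the restrictions of $f$ to each block. Since
\[
\E\, d(f(x),f(-x))^s\le2\,\E\, d(g(x),g(-x))^s+8\,\E\psi^s,
\]
we obtain $\tau_s(kn)\le4\sigma\,\tau_s(n)+24\sigma km$. Iterating gives $\tau_s(k^r)\le(4\sigma)^r(1+8km)$.
\end{proof}

The inequality $p(M)\le\min_ip(A_i)$ is clear. For the converse, suppose that every $A_i$ satisfies \eqref{bmw} with exponent $p$ and constant $T\ge1$. Apply Lemma~\ref{rec} with $s=2$ and $\sigma=T^2k^{2/p-1}$, choosing $r$ so that $n\le k^r<kn$. We get
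\[
\tau_2(n)\le9km\,(kn)^{\frac2p-1+\frac{\log(4T^2)}{\log k}}\qquad\text{for all }n\ge1 .
\]
As $k$ can be arbitrarily large, $M$ has BMW type $q$ for every $1\le q<p$. The assertion about Enflo type follows from the two implications of \cite{MP} quoted in the introduction. \qed

\section{Proof of Theorem~\ref{th3}}\label{s3}

We reformulate Markov type in terms of the classical reduction of an electrical network to a subset of its vertices. The advantage is that vertices can be eliminated one piece at a time.

A \emph{network} is a symmetric function $c:V\times V\to[0,\infty)$ on a finite set $V$. Put $c(x)=\sum_yc(x,y)$. Vertices with $c(x)=0$ play no role and are ignored. The associated reversible chain moves from $x$ to $y$ with probability $c(x,y)/c(x)$. For $f:V\to M$ put
\[
\cE_c(f)=\sum_{x,y\in V}c(x,y)\,d(f(x),f(y))^p .
\]
The \emph{trace} of $c$ on $W\subset V$ is the network on $W$ given by
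\begin{equation}\label{trace}
c^W(w,w')=\sum\frac{c(x_0,x_1)c(x_1,x_2)\cdots c(x_{k-1},x_k)}{c(x_1)\cdots c(x_{k-1})}.
\end{equation}
The sum runs over all paths from $x_0=w$ to $x_k=w'$, of any length $k\ge1$, whose interior vertices lie outside $W$. Thus $c^W(w,w')/c(w)$ is the probability that the chain started at $w$ first returns to $W$ at $w'$. Consequently $c^W(w)=c(w)$, and $(c^W)^{W'}=c^{W'}$ for $W'\subset W$.

\begin{lem}\label{tr1}
If $f(V)$ has Markov type $p$ with constant $\mu$, then $\cE_{c^W}(f)\le\mu^p\cE_c(f)$.
\end{lem}

\begin{proof}
Add $t^2$ to $c(w,w)$ for every $w\in W$. Call the new network $\tilde c$, and its transition matrix $\tilde P$. Loops have no energy, so Markov type gives
\[
\frac1t\sum_{x,y}\tilde c(x)\tilde P^t(x,y)\,d(f(x),f(y))^p\le\mu^p\cE_c(f).
\]
Fix distinct $w,w'\in W$ and one path in \eqref{trace}, of length $k$. Consider the $t-k+1$ trajectories of length $t$ that wait at $w$, follow this path, and then wait at $w'$. Each waiting step has probability $1-O(t^{-2})$. So as $t\to\infty$, each of these trajectories contributes $1-O(1/t)$ times the corresponding term of \eqref{trace} to $\tilde c(w)\tilde P^t(w,w')$. Different paths give different trajectories. Hence
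\[
\liminf_{t\to\infty}\frac1t\,\tilde c(w)\tilde P^t(w,w')\ge c^W(w,w'),
\]
and the lemma follows.
\end{proof}

Only the eliminated vertices need to lie in a space of Markov type $p$.

\begin{lem}\label{tr2}
If $f(V\setminus W)$ has Markov type $p$ with constant $\mu$, then $\cE_{c^W}(f)\le(2\mu+2)^p\cE_c(f)$.
\end{lem}

\begin{proof}
We may assume that $W\ne V$. Write $c=c_0+c_1$, where $c_0$ is the part of $c$ on $W\times W$. Then $c^W=c_0+c_1^W$, so it suffices to treat $c_1$.

Let $g(x)$ be a nearest point to $f(x)$ in $f(V\setminus W)$, and put $\psi(x)=d(f(x),g(x))$. If $c_1(x,y)>0$, then $\psi$ vanishes at one of $x,y$, and it is at most $d(f(x),f(y))$ at the other. Therefore $\cE_{c_1}(g)\le2^p\cE_{c_1}(f)$, and
\[
\sum_{w,w'\in W}c_1^W(w,w')\psi(w)^p=\sum_{w\in W}c_1(w)\psi(w)^p\le\cE_{c_1}(f).
\]
By Minkowski's inequality and Lemma~\ref{tr1} applied to $g$,
\[
\cE_{c_1^W}(f)^{1/p}\le\cE_{c_1^W}(g)^{1/p}+2\,\cE_{c_1}(f)^{1/p}\le(2\mu+2)\,\cE_{c_1}(f)^{1/p}.\qedhere
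\]
\end{proof}

Now let $f:V\to M$ and $W\subset V$ be arbitrary. For $0\le i\le m$ put
\[
W_i=W\cup\{x\in V:\ f(x)\notin A_1\cup\dots\cup A_i\}.
\]
Then $W_0=V$, $W_m=W$, and $f(W_{i-1}\setminus W_i)\subset A_i$. Applying Lemma~\ref{tr2} $m$ times gives
\begin{equation}\label{traceM}
\cE_{c^W}(f)\le\Pi^p\,\cE_c(f),\qquad\text{where }\ \Pi=\prod_{i=1}^m(2\mu_i+2).
\end{equation}

It remains to recover Markov type from \eqref{traceM}. Let $(Z_s)$ be a stationary reversible chain on $\Omega$, with transition matrix $P$ and stationary law $\nu$. Let $f:\Omega\to M$, and put $\omega(s)=\E\, d(f(Z_s),f(Z_0))^p$. Given $t\ge1$, take $V=\Omega\times\{0,1\}$ and $W=\Omega\times\{1\}$, and put $f(x,i)=f(x)$. Define a network by
\[
c\big((x,0),(y,0)\big)=\nu(x)P(x,y),\qquad c\big((x,0),(x,1)\big)=c\big((x,1),(x,0)\big)=\nu(x)/t,
\]
all other values being zero. Then
\[
\cE_c(f)=\omega(1),\qquad \cE_{c^W}(f)=\frac1{t(t+1)}\sum_{s\ge0}\Big(\frac t{t+1}\Big)^s\omega(s)\ge\frac1{e\,t(t+1)}\sum_{s=0}^t\omega(s).
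\]
By stationarity, $\omega(t)\le2^{p-1}(\omega(s)+\omega(t-s))$ for $0\le s\le t$. Averaging over $s$ and using \eqref{traceM}, we obtain
\[
\omega(t)\le\frac{2^p}{t+1}\sum_{s=0}^t\omega(s)\le2^pe\,\Pi^p\,t\,\omega(1).
\]
Since $2e^{1/p}\le6$, the theorem follows. \qed

\section{Concluding remarks}\label{s4}

The constant in Theorem~\ref{th1} must grow with the number of pieces. The Hamming cube $\cube^n$ is a union of $m=2^n$ points, and its Enflo type $p$ constant is at least $(\log_2m)^{1-1/p}$. Our induction gives a far larger upper bound, which we have not tried to optimize.

Theorem~\ref{th1} cannot be obtained from Theorem~\ref{th3}. There are nonreflexive Banach spaces of type $2$ \cite{James}, and by \cite{OAI} such spaces have no Markov type greater than $1$.

The case left open is whether a union of two \emph{arbitrary} metric spaces of Enflo type $p$ has Enflo type $p$. Our proof of Theorem~\ref{th1} needs the linear structure to embed the cone in Lemma~\ref{cone}. It also needs it in Lemma~\ref{layer}, where the restrictions are averaged before the blocks are combined. Without linear structure we have the following bound, which shows that any failure is subpolynomial in the dimension.

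\begin{prop}
Let $M=A_1\cup\dots\cup A_m$, where every $A_i$ has Enflo type $p$ with constant $T\ge1$. Then for $n\ge2$ and every $f:\cube^n\to M$,
\[
\E\, d(f(x),f(-x))^p\le m\,e^{C\sqrt{\log n}}\;\sum_{j=1}^n\E\, d(f(x),f(x^{\oplus j}))^p,
\]
where $C$ depends only on $T$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{rec} with $s=p$, $\sigma=T^p$, $k=\lceil e^{\sqrt{\log n}}\rceil$ and $r=\lceil\sqrt{\log n}\,\rceil$, and note that $k^r\ge n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Are} N.~Areshidze, \emph{Rademacher type and Enflo type revisited}, arXiv:2609.32666 (2026).

\bibitem{Ball} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. \textbf{2} (1992), 137--172.

\bibitem{BMW} J.~Bourgain, V.~Milman and H.~Wolfson, \emph{On type of metric spaces}, Trans. Amer. Math. Soc. \textbf{294} (1986), 295--317.

\bibitem{CMMV} D.~Chakarov, S.~Mahabadi, Y.~Makarychev and A.~Vakilian, \emph{Bourgain's theorem for a union of Euclidean metric spaces}, arXiv:2611.08546 (2026).

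\bibitem{DG} M.~Dadarlat and E.~Guentner, \emph{Uniform embeddability of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{612} (2007), 1--15.

\bibitem{Enf} P.~Enflo, \emph{On infinite-dimensional topological groups}, S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978), \'Ecole Polytechnique, Palaiseau, 1978.

\bibitem{IVV} P.~Ivanisvili, R.~van Handel and A.~Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. (2) \textbf{192} (2020), 665--678.

\bibitem{James} R.~C.~James, \emph{Nonreflexive spaces of type 2}, Israel J. Math. \textbf{30} (1978), 1--13.

\bibitem{KK} M.~Karamanlis and C.~Kravaris, \emph{Metric embeddings of cubes into dense subsets of cubes}, arXiv:2603.04644 (2026).

\bibitem{MM} K.~Makarychev and Y.~Makarychev, \emph{A union of Euclidean metric spaces is Euclidean}, Discrete Anal. (2016), Paper No.~14.

\bibitem{MP} \emph{The Maurey--Pisier problem for Bourgain--Milman--Wolfson type}, preprint, arXiv:2612.49458.

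\bibitem{NPSS} A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. \textbf{134} (2006), 165--197.

\bibitem{Ohta} S.~Ohta, \emph{Markov type of Alexandrov spaces of non-negative curvature}, Mathematika \textbf{55} (2009), 177--189.

\bibitem{OAI} OpenAI, \emph{Nontrivial Markov type forces superreflexivity}, preprint (2026), github.com/openai/math.

\bibitem{Pis} G.~Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\end{thebibliography}

\end{document}
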